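\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\begin{document}

\title{Costly Multidimensional Screening: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{yang2021} proves that a principal who can set prices has no use for wasteful screening instruments when the agent's tolerance for them is positively correlated with the agent's taste for the productive allocation. We give a short, self-contained proof of this theorem under its original assumptions. For any mechanism, a one-line recursion finds a finite \term{chain} of types on which the mechanism does almost as well as it does on average. Along the chain, giving each type the best allocation below the \term{running maximum} weakly raises surplus, weakly lowers rents, and requires no costly instrument. One application of Helly's theorem then produces an optimal mechanism. The proof uses no coupling theorem, no characterization of binding constraints, and no approximation of the utility functions.
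\end{abstract}

\newpage
\section{Introduction}

Ordeals sort people. A queue separates customers with time to spare from those without. A demanding degree separates applicants who learn easily from those who do not. Such devices burn surplus, so a principal who can already sort people with prices has to ask whether they add anything.

\citet{yang2021} gives a general answer. Suppose that types who value the productive allocation more also tend to mind the ordeals less, and that the productive surplus is single-crossing. Then prices alone are optimal. The theorem allows multidimensional types, an arbitrary space of ordeals, and nonlinear, interdependent payoffs. It assumes no differentiability, no concavity, and no density.

The original proof has three demanding parts. First, it splits the type distribution into monotone paths, which requires a jointly measurable version of the coupling theorem of \citet{kamae1978}. Second, it shows that upward incentive constraints can be ignored when there are finitely many types. To do so, it solves for the optimal transfers of every non-monotone allocation rule, by induction over the rule's $U$-shaped regions, and then perturbs a supposed optimum. Third, it passes to general type spaces through an approximation lemma, Lusin's theorem, the Stone--Weierstrass theorem, and a separate existence lemma.

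In this paper, we prove the full theorem with two short lemmas and one limit. The first lemma (Lemma~\ref{lem:chain}) takes the place of the coupling. To bound a mechanism's payoff, we need only one path on which the mechanism does about as well as on average, and a finite path is enough. Dynamic programming finds one. The value functions of the program are nondecreasing, so the definition of stochastic dominance applies to them directly.

The second lemma (Lemma~\ref{lem:improve}) takes the place of the transfer formula and the perturbation. It improves any mechanism on the path in a single step: each type receives the allocation that maximizes surplus subject to not exceeding the largest allocation assigned so far.

These two lemmas deliver monotone step functions, so Helly's theorem gives a limit. This one limit both handles general type spaces and shows that an optimal mechanism exists. Apart from basic integration theory, the only results we quote are Helly's theorem and the inner regularity of Borel measures.

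\subsection{Related Literature}

The model and Theorem~\ref{thm:main} are due to \citet{yang2021}, and we know of no other proof at this level of generality. We keep three ideas from that paper. One is to study a mechanism along monotone paths, which it adopts from \citet{haghpanah2021}. Another is inequality \eqref{eq:down} below, the content of its reconstruction step. The third is to obtain existence by applying a selection theorem to allocations and rents.

Several papers study incentive constraints that run in one direction, for one-dimensional types. \citet{moore1984} shows that downward constraints suffice in a selling problem with one buyer. With finitely many types, \citet{celik2006} gives a distribution-free condition under which they suffice. With a continuum of types, \citet{krahmer2025} characterize them by a lower bound on rents in terms of the allocation rule's monotone envelope, which is its running maximum, and compare the resulting optimal contracts with the usual ones. \citet[Proposition~1]{yoon2026} proves the discrete form of that bound for linear utilities, by the same induction that closes our proof of Lemma~\ref{lem:improve}, and goes on to treat auctions by duality. \citet{yang2026} extends downward sufficiency to redistributive welfare weights. Thus the role of the running maximum, which also appears in the transfer formula of \citet{yang2021}, is known. Lemma~\ref{lem:improve} combines it with a standard comparative statics argument \citep{milgrom1994} to get a type-by-type improvement under the ordinal surplus condition alone.

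Lemma~\ref{lem:chain} could be deduced from the coupling theorem of \citet{strassen1965}. For two distributions, it is essentially the familiar dual inequality from which a monotone coupling is obtained by a separation argument. Our observation is that the screening problem needs only this inequality, which is easy to prove directly.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:main} states the theorem. Section~\ref{sec:proof} contains the entire proof. Section~\ref{sec:app} recovers downward sufficiency as a by-product, and Section~\ref{sec:conclusion} closes.

\section{Model}\label{sec:model}

We use the model of \citet{yang2021} with lighter notation.\footnote{Our $a$, $b$, $u$, $v$, $s$ are written there as $\theta^A$, $\theta^B$, $u^A$, $v^A$, $s^A$.} The agent privately knows a type $\theta=(a,b)\in\Theta:=\Theta^A\times\Theta^B$, where $\Theta^A\subset\R$ and $\Theta^B\subset\R^N$ are compact. The type has an arbitrary Borel distribution. Vectors are ordered componentwise.

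An outcome consists of a \term{productive allocation} $x$ in a compact set $\X\subset\R$, a \term{costly instrument} $y$ in a measurable space $\Y$, and a transfer $t\in\R$. The payoffs of the agent and the principal are, respectively,
\[
u(x,a)+u^B(y,b)-t \qquad\text{and}\qquad v(x,a)+v^B(y,b)+t\,.
\]
Here $u$ and $v$ are continuous, while $u^B$ and $v^B$ are bounded and measurable. Write $s:=u+v$ and $s^B:=u^B+v^B$ for the two surpluses, and $\|\cdot\|$ for the supremum norm. Instruments are wasteful, meaning that $s^B\le 0$, and some $y_0\in\Y$ satisfies $u^B(y_0,\cdot)=v^B(y_0,\cdot)=0$. The instruments are \term{strictly costly} if $s^B(y,b)<0$ for all $y\ne y_0$ and all $b$.

The function $u^B$ is nondecreasing in $b$. The function $u$ is nondecreasing in $a$ and has \term{increasing differences}: for $a<a'$, the difference $u(x,a')-u(x,a)$ is nondecreasing in $x$.

A \term{mechanism} is a measurable map $(x,y,t):\Theta\to\X\times\Y\times\R$ whose \term{rent}
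\[
U(\theta):=u(x(\theta),a)+u^B(y(\theta),b)-t(\theta)
\]
satisfies, for all $\theta=(a,b)$ and $\theta'$ in $\Theta$,
\begin{align}
U(\theta)&\ge u(x(\theta'),a)+u^B(y(\theta'),b)-t(\theta')\,, \tag{IC}\\
U(\theta)&\ge 0\,. \tag{IR}
\end{align}
The principal maximizes her expected payoff over the set $\M$ of mechanisms. A mechanism \term{involves no costly screening} if $y\equiv y_0$ and $(x,t)$ depends only on $a$.

The theorem has two hypotheses. The \term{surplus condition} requires that, for all $x<x'$ and $a<a'$,
\[
s(x',a)>s(x,a)\quad\Longrightarrow\quad s(x',a')>s(x,a')\,.
\]
Let $P_a$ be the regular conditional distribution of $b$ given $a$. Preferences are \term{positively correlated} if, for all $a<a'$ and all bounded nondecreasing Borel functions $F:\R^N\to\R$,
\[
\int F\dd P_a\le\int F\dd P_{a'}\,.
\]

\subsection{Discussion of Assumptions}

These are the assumptions of \citet{yang2021}, except that increasing differences is assumed there to be strict. The weak form is enough for us. As in that paper, IC and IR are imposed at every point of $\Theta$, including types outside the support of the distribution.

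\section{Main Result}\label{sec:main}

\begin{theorem}[\citealp{yang2021}, Theorem 1]\label{thm:main}
Suppose that the surplus condition holds and preferences are positively correlated.
\begin{itemize}
\item[(i)] Some mechanism that involves no costly screening is optimal.
\item[(ii)] With strictly costly instruments, $\P(y(\theta)=y_0)=1$ in every optimal mechanism.
\end{itemize}
\end{theorem}

\subsection{Discussion of Intuition}

Consider a sequence of types that increases in both $a$ and $b$. Each type can imitate any earlier one and minds that type's ordeal no more than its owner does. Hence, once an allocation has been assigned, rents must afterwards keep up with those that this allocation generates, even if later types are given less. In effect, the principal pays for the running maximum of the allocation rule. She can therefore choose anything below the running maximum at no extra cost in rents, and may as well choose what maximizes surplus. The surplus condition makes these choices monotone, so prices alone implement them.

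Example 2 of \citet{yang2021} illustrates. It has types $a\in\{0,1\}$, coverage $x\in[0,1]$, and $u=(a+2)x$, with surplus $2x$ for the low type and $x/2$ for the high type. A mechanism that uses waiting gives the two types allocations $(1,\tfrac12)$ and rents $(0,1)$. The running maximum is $(1,1)$, and surplus below it is largest at $(1,1)$. Selling full coverage at price $2$ implements this with the same rents and more surplus.

\section{Proof of the Main Result}\label{sec:proof}

We use two textbook facts. The first is \term{inner regularity}: if $P$ is a Borel probability measure on $\R^N$ and $E$ is a Borel set, then $P(E)$ is the supremum of $P(K)$ over compact $K\subseteq E$. The second is \term{Helly's theorem}: a uniformly bounded sequence of nondecreasing functions on $\R$ has a subsequence that converges at every point.

Given a mechanism, put $\pi(\theta):=s(x(\theta),a)-U(\theta)$. This function is bounded, because IC and bounded utilities bound the differences between transfers. The principal's expected payoff equals
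\begin{equation}\label{eq:payoff}
\E[\pi(\theta)]+\E[s^B(y(\theta),b)]\,.
\end{equation}
If $\theta=(a,b)$ and $\theta'=(a',b')$ have $b'\le b$, then IC and $u^B(y(\theta'),b)\ge u^B(y(\theta'),b')$ give
\begin{equation}\label{eq:down}
U(\theta)-U(\theta')\ge u(x(\theta'),a)-u(x(\theta'),a')\,.
\end{equation}
A \term{chain} is a finite sequence of types $\theta_i=(a_i,b_i)\in\Theta$ with $a_1<\dots<a_n$ and $b_1\le\dots\le b_n$.

\subsection{Chain Selection Lemma}

\begin{lemma}[Chain selection]\label{lem:chain}
Partition $\Theta^A$ into nonempty Borel cells $C_1,\dots,C_n$, each lying to the left of the next, and let $w_i:=\P(a\in C_i)$. If preferences are positively correlated, then for every bounded Borel $f:\Theta\to\R$ and every $\varepsilon>0$ there is a chain with $a_i\in C_i$ and
\[
\sum_{i=1}^n w_i f(\theta_i)\ge\E[f]-\varepsilon\,.
\]
\end{lemma}

\begin{proof}
By adding a constant, assume $f\ge0$. Also assume that every $w_i>0$: a null cell can be set aside and inserted at the end, using any $a_i\in C_i$ and the $b$-coordinate of a neighbor in the chain.

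Choose $a_i\in C_i$ at which the function $a\mapsto\int f(a,\cdot)\dd P_a$ is at least its conditional mean on $C_i$, and write $P_i:=P_{a_i}$. Then $\sum_i\int w_if(a_i,\cdot)\dd P_i\ge\E[f]$. Approximate $w_if(a_i,\cdot)$ from below by a nonnegative simple function, and use inner regularity to shrink its level sets to compact sets. This gives upper semicontinuous functions $g_i$ on $\Theta^B$ with
\[
0\le g_i\le w_if(a_i,\cdot)\qquad\text{and}\qquad\sum_i\int g_i\dd P_i\ge\E[f]-\varepsilon\,.
\]

With the convention $\max\varnothing=0$, define functions on $\R^N$ by $F_0:=0$ and
\begin{equation}\label{eq:recursion}
F_i(b):=\max\big\{F_{i-1}(b')+g_i(b'):\ b'\in\Theta^B,\ b'\le b\big\}\,.
\end{equation}
If $F_{i-1}$ is upper semicontinuous, then the maximum is attained, and for $c>0$ the set $\{F_i\ge c\}$ is closed, being the sum of the compact set $\{b'\in\Theta^B:F_{i-1}(b')+g_i(b')\ge c\}$ and the closed orthant $\R^N_+$. By induction, every $F_i$ is nonnegative and upper semicontinuous, hence Borel. It is also bounded and nondecreasing. Taking $b'=b$ in \eqref{eq:recursion} and then using positive correlation (with $P_0:=P_1$), we get
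\[
\int F_i\dd P_i\ \ge\ \int F_{i-1}\dd P_i+\int g_i\dd P_i\ \ge\ \int F_{i-1}\dd P_{i-1}+\int g_i\dd P_i\,.
\]
Summing over $i$ gives $\int F_n\dd P_n\ge\E[f]-\varepsilon$, so $F_n(b)\ge\E[f]-\varepsilon$ for some $b\in\Theta^B$. Following the maximizers in \eqref{eq:recursion} backward from $b$ yields $b_n\ge\dots\ge b_1$ in $\Theta^B$ with $F_n(b)=\sum_ig_i(b_i)\le\sum_iw_if(a_i,b_i)$.
\end{proof}

\subsection{Improvement Lemma}

The next lemma constructs new allocations $z_i$ and rents $R_i$ along a chain. Condition \eqref{eq:ic} says that they are incentive compatible, in both directions, without costly instruments.

\begin{lemma}[Improvement]\label{lem:improve}
Suppose that the surplus condition holds. For every mechanism and every chain, there are $z_1\le\dots\le z_n$ in $\X$ and $0=R_1\le\dots\le R_n\le2\|u\|$ such that, for all $i$ and $j$,
\begin{align}
R_i-R_j&\ge u(z_j,a_i)-u(z_j,a_j)\,,\label{eq:ic}\\
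s(z_i,a_i)-R_i&\ge\pi(\theta_i)\,.\label{eq:better}
\end{align}
\end{lemma}

\begin{proof}
Write $x_i:=x(\theta_i)$, $U_i:=U(\theta_i)$, and $m_i:=\max\{x_1,\dots,x_i\}$. Define
\[
z_i:=\min\Big(\operatorname*{arg\,max}_{z\in\X,\ z\le m_i}s(z,a_i)\Big)\,,\qquad
R_i:=\sum_{l<i}\big[u(z_l,a_{l+1})-u(z_l,a_l)\big]\,.
\]
The $R_i$ are nondecreasing because $u$ is nondecreasing in $a$. As the smallest maximizer, $z_i$ yields strictly more surplus than every lower allocation at $a_i$, and hence also at $a_{i+1}$ by the surplus condition. Since $z_i\le m_{i+1}$, it follows that $z_{i+1}\ge z_i$.

Let $j<i$, and let $z\in\X$ satisfy $z\ge z_{i-1}$. Then $z_j\le z_l\le z$ for $j\le l<i$, so increasing differences and telescoping give
\begin{equation}\label{eq:sandwich}
u(z_j,a_i)-u(z_j,a_j)\ \le\ R_i-R_j\ \le\ u(z,a_i)-u(z,a_j)\,.
\end{equation}
With $z=z_i$, these are the two directions of \eqref{eq:ic}, and the case $j=1$ shows that $R_i\le2\|u\|$.

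Since $x_i\le m_i$, we have $s(z_i,a_i)\ge s(x_i,a_i)$. So \eqref{eq:better} follows from $R_i\le U_i$, which we prove by induction. For $i=1$, this is IR. For $i>1$, choose $j<i$ with $x_j=m_{i-1}$. Then $x_j\ge z_{i-1}$, so \eqref{eq:sandwich} and \eqref{eq:down} give
\[
R_i-R_j\ \le\ u(x_j,a_i)-u(x_j,a_j)\ \le\ U_i-U_j\,.
\]
Adding the inductive hypothesis $R_j\le U_j$ yields $R_i\le U_i$.
\end{proof}

\subsection{Completion of the Proof}\label{subsec:limit}

Let $W:=\sup_{\M}\E[\pi]$. It is finite, since $\pi\le\|s\|$ and $\M$ contains every constant map with a low enough transfer.

For each integer $k\ge1$, take a mechanism with $\E[\pi]\ge W-1/k$, and cut $\Theta^A$ into finitely many consecutive nonempty cells of diameter at most $1/k$. Apply Lemma~\ref{lem:chain} with $f=\pi$ and $\varepsilon=1/k$, and apply Lemma~\ref{lem:improve} to the resulting chain. Let $\alpha^k$, $z^k$, $R^k$ be the step functions on $\Theta^A$ that equal $a_i$, $z_i$, $R_i$ on the $i$-th cell. By \eqref{eq:ic} and \eqref{eq:better},
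\begin{gather}
R^k(a)-R^k(a')\ge u\big(z^k(a'),\alpha^k(a)\big)-u\big(z^k(a'),\alpha^k(a')\big)\quad\text{for all }a,a'\in\Theta^A\,,\label{eq:ick}\\
\E\big[s\big(z^k(a),\alpha^k(a)\big)-R^k(a)\big]\ \ge\ \sum_iw_i\pi(\theta_i)\ \ge\ W-2/k\,.\label{eq:valuek}
\end{gather}

The functions $z^k$ and $R^k$ are nondecreasing and uniformly bounded, and they extend to $\R$ with the same properties. By Helly's theorem, along a subsequence they converge pointwise to nondecreasing, hence Borel, functions $z:\Theta^A\to\X$ and $R:\Theta^A\to[0,\infty)$. Also, $\alpha^k(a)\to a$ for every $a$. Set
\[
x^*(\theta):=z(a)\,,\qquad y^*(\theta):=y_0\,,\qquad t^*(\theta):=u(z(a),a)-R(a)\,.
\]
The rent of this map is $R\ge0$, so IR holds. Since $u$ is continuous, the limit of \eqref{eq:ick} is IC. Thus $(x^*,y^*,t^*)$ is a mechanism that involves no costly screening. By \eqref{eq:valuek}, continuity of $s$, and bounded convergence, its payoff $V^*:=\E[s(z(a),a)-R(a)]$ is at least $W$.

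By \eqref{eq:payoff}, the payoff of an arbitrary mechanism is therefore at most
\[
V^*+\E[s^B(y(\theta),b)]\,.
\]
As $s^B\le0$, this proves part (i). It also shows that every optimal mechanism has $s^B(y(\theta),b)=0$ almost surely. With strictly costly instruments, that event is exactly $\{y(\theta)=y_0\}$, which proves part (ii). \qed

\section{Application to Downward Sufficiency}\label{sec:app}

The original proof rests on a downward sufficiency theorem for general one-dimensional type spaces \citep[Theorem~2]{yang2021}. We did not use it, and it follows from our argument. It is the case of the next statement in which $\Theta^B$ and $\Y$ are singletons.

\begin{cor}[Downward sufficiency]
Under the hypotheses of Theorem~\ref{thm:main}, relax the principal's problem by requiring IC of type $(a,b)$ only against reports $(a',b')$ with $a'<a$ and $b'\le b$. The relaxed problem is solved by a mechanism that satisfies all IC constraints and involves no costly screening.
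\end{cor}

\begin{proof}
Section~\ref{sec:proof} uses IC of the given mechanism twice: to get \eqref{eq:down} along a chain, and to bound $\pi$ from below. The first use needs only the retained constraints. To avoid the second, replace $\pi$ by the bounded function $\bar\pi:=\max\{\pi,-\|s\|-2\|u\|\}$. Inequality \eqref{eq:better} still holds for $\bar\pi$, because $R_i\le2\|u\|$. Now repeat Section~\ref{subsec:limit} with $W$ equal to the supremum of $\E[\bar\pi]$ over the relaxed feasible set. Since $\bar\pi\ge\pi$, this $W$ is at least the value of the relaxed problem, and the mechanism constructed there earns at least $W$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Each of the two hypotheses of Yang's theorem enters the proof once. Positive correlation is used in one inequality, to find a chain of types on which a given mechanism does almost as well as on average. The surplus condition is used in one comparison, to show that the best allocation below the running maximum increases along that chain. The theorem then follows from the usual rent formula and Helly's theorem.

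\end{document}
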